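\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Is{{\sf{Iso}}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sub-rigidity of lightlike metrics, a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekkara and Zeghib proved that generic lightlike metrics in dimension at least $4$ are $(3,1)$-sub-rigid, by way of a Liouville theorem for generalized conformal structures. We deduce their result from Taylor's formula and a sign argument on three orthogonal vectors. The proof needs only that the derivative of the metric along its kernel have rank at least $3$, and this condition is also necessary.
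\end{abstract}

\maketitle

\tableofcontents

\section{On lightlike metrics}

\subsubsection*{\sc Lightlike metrics}
All manifolds, maps and tensors are smooth. A {\bf lightlike metric} on an $n$-manifold $M$ is a field $g$ of positive semi-definite symmetric bilinear forms of rank $n-1$. Its kernels form the {\bf characteristic} line field $N\subset TM$.

\subsubsection*{Genericity}
Let $X$ be a local vector field spanning $N$. The kernel of the Lie derivative $L_Xg$ contains $N$, and $L_{fX}g=fL_Xg$ for every function $f$. Hence the integer
$$\rho(x)=\rank\,(L_Xg)_x\ \leq\ n-1$$
depends only on $g$ and $x$. The metric is {\bf generic} if $\rho=n-1$ everywhere.

\subsubsection*{Examples}
Let $(Q,h)$ be a Riemannian manifold and let $t$ be the second coordinate on $Q\times\R$. The pull-back of $h$ is a lightlike metric with $\rho=0$. Every diffeomorphism that changes only $t$ preserves it. On the other hand, the metric $e^th$ is generic. When $Q$ is a round sphere, this is the Minkowski lightcone, whose local isometries in dimension $n\geq4$ come from the Lorentz group \cite{BFZ}.

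\subsubsection*{\sc Infinitesimal isometries}
Let $\phi$ be a local diffeomorphism fixing $x$. It is a {\bf $(j+1)$-isometry} at $x$, written $\phi\in\Is^{j+1}_x$, if the tensor $\phi^*g-g$ has zero $j$-jet at $x$. This is a condition on the $(j+1)$-jet of $\phi$. We write $jet^j_x(\phi)=1$ when $\phi$ agrees with the identity to order $j$ at $x$.

\section{Sub-rigidity, Results}

The following is the main theorem of Bekkara and Zeghib in \cite{BZ1} (Theorem 3.1 there).

\begin{theorem}\label{main}
If $g$ is a generic lightlike metric on a manifold of dimension $n\geq4$, then at every point $x$,
$$\phi\in\Is^3_x\ \text{ and }\ jet^1_x(\phi)=1\quad\Longrightarrow\quad jet^2_x(\phi)=1.$$
\end{theorem}

We use the terminology of \cite{BZ1}, where the underlying notion is attributed to Benveniste and Fisher.

\begin{definition}
The metric $g$ is {\bf $(k+2,k)$-sub-rigid at $x$} if every $\phi\in\Is^{k+2}_x$ with $jet^k_x(\phi)=1$ satisfies $jet^{k+1}_x(\phi)=1$.
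\end{definition}

A generic metric in dimension $n\geq4$ has $\rho=n-1\geq3$. So Theorem \ref{main} is contained in the case $k=1$ of the next statement, whose proof is the same for all $k$.

\begin{theorem}\label{rank}
If $\rho(x)\geq3$, then $g$ is $(k+2,k)$-sub-rigid at $x$ for every $k\geq1$.
\end{theorem}

The hypothesis cannot be weakened (Proposition \ref{converse}).

\subsubsection*{Earlier proofs}
A proof of Theorem \ref{main} is outlined in \cite[\S5]{BZ1}. The complete proof, with its extension to all $k$ for generic metrics, is in \cite[Theorem 2.2]{BZ2}, and we know of no other. The method is to view $g$ as a field of curves of scalar products on the local leaf space of $N$, called a generalized conformal structure. A Liouville theorem for these structures \cite[Theorem 1.1]{BZ2} controls the transverse component of $\phi$, and the component along $N$ is treated afterwards. The Liouville theorem rests in turn on a generalized Braid Lemma \cite[Proposition 4.2]{BZ2} for a pair of non-degenerate forms. To prove that lemma, one derives an identity in four vectors, shows from it that a certain endomorphism is a homothety, and then shows that this homothety is zero.

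\subsubsection*{What is simplified}
We stay on $M$ and allow all bilinear forms to be degenerate. The first non-linear term of $\phi$ turns out to be a single scalar polynomial $p$ times $X$. The ratio of the Hessian of $p$ to $L_Xg$ changes sign when a vector is replaced by an $L_Xg$-orthogonal one, so three mutually orthogonal vectors force it to vanish. This applies to an open set of vectors in the whole of $T_xM$, so derivatives along $N$ and mixed derivatives need no separate treatment. The leaf space, the generalized conformal structures, their Liouville theorem and the generalized Braid Lemma all drop out.

\subsubsection*{What is borrowed}
Our first step is the classical braid argument, which gives uniqueness of the Levi-Civita connection and is also used in \cite{BZ2}. Identity (\ref{SV}) below is Saint-Venant's compatibility condition for a symmetrized gradient. In the non-degenerate setting it is a special case of the four-vector identity of \cite{BZ2}, where it serves to show that the homothety is zero. Our point is that this special case suffices on its own, and survives degeneracy. The use of three orthogonal directions is familiar from proofs of the classical Liouville theorem; see \cite{Ste} for the corresponding vanishing of the second prolongation of $\mathfrak{co}(n)$. None of these results is assumed below.

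\section{Proof of Theorems \ref{main} and \ref{rank}}\label{proof}

Take a flow box for $X$, that is, coordinates $y\in\R^n$ in which $x=0$ and $X$ is a constant vector $e$. Then $\ker g_y=\R e$ for {\em every} $y$, and $L_Xg=\partial_eg$. Put
$$\la\cdot,\cdot\ra=g_0,\qquad b=(\partial_eg)_0 .$$
These are symmetric bilinear forms on $\R^n$, and $\rank b=\rho(x)$. The letters $u,v,w$ denote constant vectors, $\partial_v$ is the derivative in the direction $v$, and $O_j$ stands for $O(|y|^j)$.

Let $\phi\in\Is^{k+2}_0$ satisfy $jet^k_0(\phi)=1$. Thus $\phi^*g-g=O_{k+2}$, and
$$\phi(y)=y+P(y)+R(y)+O_{k+3},$$
where $P$ and $R$ are homogeneous polynomial maps of degrees $k+1$ and $k+2$. We must show that $P=0$.

\subsubsection*{First step: $P=pe$ for a scalar polynomial $p$}
The part of degree $k$ in $(\phi^*g-g)_y(v,w)=g_{\phi(y)}(\partial_v\phi,\partial_w\phi)-g_y(v,w)$ is $\la\partial_vP,w\ra+\la\partial_wP,v\ra$, so this sum vanishes. Therefore $T_{uvw}=\la\partial_u\partial_vP,w\ra$ is skew in its last two indices. It is symmetric in the first two, whence
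$$T_{uvw}=-T_{vwu}=T_{wuv}=-T_{uvw}.$$
So $\la P,w\ra$ has zero Hessian. Being homogeneous of degree at least $2$, it is zero. As $w$ is arbitrary, $P$ takes its values in $\ker g_0=\R e$.

\subsubsection*{Second step: the equation for $p$}
We now have
$$g_{\phi(y)}=g_y+p(y)\,b+O_{k+2},\qquad
\partial_v\phi=v+(\partial_vp)\,e+\partial_vR+O_{k+2}.$$
The term $(\partial_vp)\,e$ lies in the kernel of $g_{\phi(y)}$, so it contributes nothing to $\phi^*g$. Since $\partial_vR=O_{k+1}$, what remains is
\begin{equation}\label{taylor}
(\phi^*g-g)(v,w)=p\,b(v,w)+\la\partial_vR,w\ra+\la\partial_wR,v\ra+O_{k+2}.
\end{equation}
The three explicit terms are homogeneous of degree $k+1$. Hence
\begin{equation}\label{key}
-p\,b(v,w)=\la\partial_vR,w\ra+\la\partial_wR,v\ra\qquad\text{for all }v,w\in\R^n.
\end{equation}

\subsubsection*{Third step: $p=0$}
Apply $\partial_v^2$ to equation (\ref{key}) for the pair $(w,w)$, apply $\partial_w^2$ to it for the pair $(v,v)$, and add:
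\begin{equation}\label{SV}
\begin{split}
(\partial_v^2p)\,b(w,w)+(\partial_w^2p)\,b(v,v)
&=-2\,\partial_v\partial_w\big(\la\partial_vR,w\ra+\la\partial_wR,v\ra\big)\\
&=2\,(\partial_v\partial_wp)\,b(v,w).
\end{split}
\end{equation}
Fix $y$. On the non-empty open set $\Omega=\{v\in\R^n: b(v,v)\neq0\}$, define
$$\lambda(v)=\frac{\partial_v^2p(y)}{b(v,v)} .$$
By (\ref{SV}), $\lambda(v)=-\lambda(w)$ whenever $v,w\in\Omega$ are $b$-orthogonal. Any $v_1\in\Omega$ belongs to a $b$-orthogonal basis of $\R^n$. Since $\rank b\geq3$, this basis contains two further vectors $v_2,v_3\in\Omega$, and
$$\lambda(v_1)=-\lambda(v_2)=\lambda(v_3)=-\lambda(v_1).$$
So the quadratic form $v\mapsto\partial_v^2p(y)$ vanishes on $\Omega$, and therefore on $\R^n$. This holds for all $y$, and $p$ is homogeneous of degree at least $2$. Thus $p=0$, and $jet^{k+1}_0(\phi)=1$. \qed

\begin{remarks} ${}$

1. The positivity of $g$ was never used, only the fact that its kernel is a line field.

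2. By induction on $k$, a local isometry with trivial $1$-jet at a point where $\rho\geq3$ has trivial infinite jet there. For generic metrics this is part of \cite[Theorem 2.2]{BZ2}.
\end{remarks}

\section{Sharpness}

The problem of relaxing genericity is raised in \cite[\S2.2]{BZ2}. For $(k+2,k)$-sub-rigidity, Theorem \ref{rank} and the following converse give the exact condition.

\begin{proposition}\label{converse}
If $\rho(x)\leq2$, then for every $k\geq1$ the metric $g$ fails to be $(k+2,k)$-sub-rigid at $x$.
\end{proposition}

\begin{proof}
Keep the coordinates of \S\ref{proof}. The form $b$ descends to $\R^n/\R e$, and a quadratic form of rank at most $2$ factors over $\C$. So $b(v,v)=\ell(v)m(v)$ for some linear maps $\ell,m:\R^n\to\C$ with $\ell\neq0$ and $m(e)=0$ (take $m=0$ if $b=0$). After rescaling the two factors, we may assume that $\ell$ takes the value $1$.

As $m(e)=0$, there is a homogeneous polynomial map $R:\R^n\to\R^n$ of degree $k+2$ such that
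$$2\la R(y),v\ra=-\operatorname{Re}\big(\ell(y)^{k+2}\,m(v)\big)\qquad\text{for all }y,v.$$
The polynomial $p=(k+2)\operatorname{Re}(\ell^{k+1})$ is non-zero, and $2\la\partial_vR,v\ra=-p\,b(v,v)$. Polarizing in $v$ gives (\ref{key}). The expansion (\ref{taylor}) is valid for the local diffeomorphism $\phi(y)=y+p(y)e+R(y)$, since its derivation used only the form of $\phi$. Hence $\phi\in\Is^{k+2}_0$. Its $k$-jet is trivial and its $(k+1)$-jet is not.
\end{proof}

\subsubsection*{Example}
In dimension $3$ the failure can come from a true isometry. The generic metric $e^t|dz|^2$ on $\C\times\R$ is preserved near the origin by
$$(z,t)\mapsto\big(z+z^3,\ t-\log|1+3z^2|^2\big),$$
whose $2$-jet is $(z,\ t-6\operatorname{Re}z^2)$.

\end{document}
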